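\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[prop]{}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\FF{\mathbb F}\def\PP{\mathbb P}
\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cO{\mathcal O}
\def\cL{\mathcal L}\def\cW{\mathcal W}\def\cN{\mathcal N}
\def\Mb{\overline M}\def\vir{^{\mathrm{vir}}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}

\title{Genus-One Stable Maps, Cyclic Covers, and Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the modular forms that occur in the genus one Gromov--Witten classes of an arbitrary smooth projective variety: a cusp form of weight $w$ requires more than $w$ insertions of odd degree. The bound does not depend on the target, the curve class or the number of even insertions. It extends to the genus one vertices of boundary strata in every genus. The proof compares a stable map with its \'etale covers of large prime degree in equivariant $K$-theory.
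\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety and let
$$\Omega_{g,n,\beta}(\gamma_1,\dots,\gamma_n)\in H^*(\Mb_{g,n})$$
be its Gromov--Witten classes. For hypersurfaces in projective space, the genus one invariants became accessible through the desingularization of Vakil--Zinger \cite{VZ,Z}, whose local equations Hu--Li \cite{HL} derived algebraically. Much less is known for a general target, and less about the classes than about the numbers.

Levine--Pandharipande \cite{LP} conjectured that these classes are always tautological. This is known for curves \cite{J}, for complete intersections \cite{ABPZ}, and for varieties that degenerate into suitable pieces; see \cite[\S5.2]{R}. In genus one the conjecture is a statement about modular forms. The even cohomology of $\Mb_{1,n}$ is tautological \cite{P}, and the odd cohomology is built from the cusp forms of $SL_2(\ZZ)$ \cite{Ge}.

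This paper limits the cusp forms that can appear, uniformly in $X$. We prove that \emph{a genus one class with at most $w$ odd insertions has no component of weight $w$}. In genus $g$, the same holds on every genus one vertex of every boundary stratum if there are at most $w-2g+2$ odd insertions. We deduce the genus one conjecture, for arbitrary insertions, when $\dim H^{\rm odd}(X)\le2$. The bound does not follow from the Kontsevich--Manin axioms: Pandharipande--Zvonkine \cite{PZ} constructed a cohomological field theory in which eleven odd insertions give the cusp form of weight $12$.

Our result falls short of the conjecture, even in genus one. We do not exclude cusp forms whose weight is smaller than the number of odd insertions. The point at which the argument stops is identified in \S\ref{limit}.

The idea of the proof is as follows. An \'etale cover of a genus one curve again has genus one. Hence, for a prime $p$, the maps of class $\beta$ with $n$ markings reappear as a fixed locus of $\ZZ/p$ among the maps of class $p\beta$ with $pn$ markings. From the virtual structure sheaf of the larger space we build an \emph{integral} equivariant $K$-class on a Kuga--Sato variety. Its trace at a generator records the original Gromov--Witten class. Its trace at the identity is algebraic, so it cannot involve cusp forms of weight about $p$ or more: only finitely many eigenforms of level one occur in the cohomology of the powers of $X$. A congruence between the two traces makes the original class vanish modulo $p$, and we let $p$ grow.

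Cyclic covers of the domain are familiar in genus zero, from quantum Steenrod operations \cite{SW,BLP} and from the analysis of quantum $K$-theory by Givental--Tonita \cite{GT}. We borrow that idea. Changing the weight of a cohomology class modulo $p$ is in the spirit of Ash--Stevens \cite{AsS}.

In \S2 we define the cusp form components and state the results. In \S3 we prove the congruence, which concerns only tori and the modular group. In \S4 we construct the $K$-class and compute its traces. The theorems are proved in \S5.

We work over $\CC$. Cohomology has rational coefficients unless others are indicated, and all insertions are homogeneous.

\section{Cusp forms in Gromov--Witten classes}

\subsection{The odd cohomology of $\Mb_{1,n}$}

\begin{say}\label{modular}
Let $\cE\to Y$ be the universal elliptic curve over the connected modular curve of full level $3$, and let $E$ be a fiber. Put $\Gamma=\pi_1(Y)=\Gamma(3)$, $\Delta=SL_2(\FF_3)$ and $V=H^1(E,\ZZ)$. We write $\Pol_r$ for the $\Gamma$-module of forms of degree $r$ on $V$ with integer coefficients.

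The curve $Y$ retracts to a graph. So for a fiber bundle $\mathcal T\to Y$ with fiber $T$, and any cohomology theory $h$, there is a natural exact sequence
\begin{equation}\label{wang}
0\to H^1(\Gamma,h^{j-1}(T))\to h^j(\mathcal T)\to h^j(T)^\Gamma\to0 .
\end{equation}
A subgroup of finite index in $\Gamma$ is Zariski dense in $SL_2$. Since $-1\in SL_2$, such a subgroup has no invariants in the odd cohomology of a power of $E$.
\end{say}

\begin{say}\label{cusp}
For a finite nonempty set $J$ let $A_J=\cE^J/\cE$, the quotient by simultaneous translation. We write $A_k$ if $J=\{1,\dots,k\}$. The differences $x_i-x_1$ identify $A_k$ with $\cE^{k-1}$.

Let $k$ be odd and $r=k-1$. The map $\alpha^r\mapsto\alpha\times\dots\times\alpha$ embeds $\Sym^rV_\QQ$ in $H^r(E^r)$. It gives a subspace
$$\mathcal S_k=H^1_c(Y,\Sym^rV_\QQ)^\Delta\subset H^k_c(A_k).$$

As in \cite{HL}, the \emph{core} of a nodal genus one curve is its minimal subcurve of genus one. If the core is smooth, the curve retracts onto it, and we write $\bar x$ for the image of a point $x$. For an ordered $k$-element subset $K\subset\{1,\dots,n\}$, the points $\bar x_i$, $i\in K$, define a proper morphism from the locus of curves with smooth core to $[A_k/\Delta]$. Pulling back $\omega\in\mathcal S_k$ and extending by zero, we get a class
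$$\omega_K\in H^k(\Mb_{1,n}).$$
By the Eichler--Shimura isomorphism, the pure quotient of $\mathcal S_k$ corresponds to the cusp forms of weight $k+1$. Thus $\omega_K$ has Hodge types $(k,0)$ and $(0,k)$, and it vanishes for $k<11$.
\end{say}

For even $w$, let $H_n[w]\subset H^{\rm odd}(\Mb_{1,n})$ be the span of the classes $\iota_*(\omega_K\otimes\eta)$ with $|K|=w-1$. Here $\iota$ is the gluing map of a stable tree, possibly with a single vertex; $\omega_K$ lives on the genus one vertex, and $\eta$ is any class on the others. The next lemma is essentially known; compare \cite{Ge,P} and \cite[\S2]{CLP}.

\begin{lemm}\label{span}
We have $H^{\rm odd}(\Mb_{1,n})=\bigoplus_wH_n[w]$, and the summands are orthogonal for the Poincar\'e pairing. The class $\omega_K$ is alternating in $K$, and
\begin{equation}\label{hook}
\sum_{j=0}^k(-1)^j\,\omega_{(i_0,\dots,\widehat{i_j},\dots,i_k)}=0
\end{equation}
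for distinct $i_0,\dots,i_k$.
\end{lemm}

\begin{proof}
Let $U\subset\QQ^n$ be the hyperplane of sum zero, so that $H^*(E^n/E)=\Lambda^*(V\otimes U)$. The classes of the diagonals span $\Lambda^2V\otimes\Sym^2U$. The ideal they generate has the complement $\bigoplus_r\Sym^rV\otimes\Lambda^rU$. In this complement $K$ corresponds to the boundary of the simplex on $K$, an element of $\Lambda^{k-1}U$. This proves the last sentence.

The open stack $M_{1,n}$ is the complement of the diagonals in $[A_n/\Delta]$, and restriction to an open substack is surjective on the cohomology of lowest weight. Hence the $\omega_K$ span the image of $H^{\rm odd}(\Mb_{1,n})$ in $H^*(M_{1,n})$. The kernel is spanned by pushforwards from the normalized boundary divisors \cite[8.2.8]{D2}. Since $\Mb_{0,n'}$ has no odd cohomology, induction on $n$ shows that the $H_n[w]$ span. Finally, $H_n[w]$ has only Hodge types $(a,a')$ with $|a-a'|=w-1$. So the sum is direct and orthogonal.
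\end{proof}

\subsection{The main theorems}

Let $X$ be a smooth projective variety, $\beta\in H_2(X,\ZZ)$ and $\gamma_i\in H^{d_i}(X)$. We denote by $m$ the number of indices $i$ for which $d_i$ is odd.

\begin{theo}\label{main1}
If $m\le w$, the component of $\Omega_{1,n,\beta}(\gamma_1,\dots,\gamma_n)$ in $H_n[w]$ is zero.
\end{theo}

Odd K\"unneth components on genus one vertices are the standard means of showing that a class is not tautological \cite{GP2}. The theorem restricts them in all genera.

\begin{theo}\label{main2}
Let $v$ be a genus one vertex of a stable graph of genus $g$ with $n$ legs, and let $\iota$ be the gluing map. If $m+2g-2\le w$, then $\iota^*\Omega_{g,n,\beta}(\gamma_1,\dots,\gamma_n)$ has no K\"unneth component in $H_{n(v)}[w]$ on the factor $v$.
\end{theo}

\begin{coro}\label{main3}
If $\dim H^{\rm odd}(X)\le2$, every genus one Gromov--Witten class of $X$ is tautological.
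\end{coro}

\subsection{A class in the cohomology of $\Gamma$}

\begin{say}\label{Phi}
Let $M$ be the stack of $n$-pointed genus one stable maps of class $\beta$ with smooth core, together with a level structure on the Jacobian. It is proper over $Y$ and \'etale over $\Mb_{1,n}(X,\beta)$. Its virtual dimension is $\nu=c_1(X)\cdot\beta+n$.

Suppose that $k=2\nu-\sum d_i$ is odd, with $11\le k\le n$, and put $r=k-1$. The first $k$ markings give a proper map $M\to A_k$. We let
$$\Omega\in H^k(A_k)=H^1(\Gamma,H^r(E^r))$$
be the Poincar\'e dual of the pushforward of $\prod {\rm ev}_i^*\gamma_i\cap[M]\vir$. Define
$$\sigma:H^r(E^r)\to\Pol_r\otimes\QQ,\qquad
\sigma(x)(\alpha)=\int_{E^r}x\cdot(\alpha\times\dots\times\alpha),$$
and set $\Phi=\sigma_*\Omega\in H^1(\Gamma,\Pol_r)\otimes\QQ$. For $\omega\in\mathcal S_k$, the integral of $\Omega_{1,n,\beta}(\gamma)\cdot\omega_{(1,\dots,k)}$ is a multiple of the pairing of $\Phi$ with $\omega$.
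\end{say}

All the results above will follow from

\begin{theo}\label{key}
If $d_1$ is odd and $m\le k$, then $\Phi=0$.
\end{theo}

\section{A congruence in equivariant $K$-theory}

In this section we fix $b\ge1$ and $s\ge0$ such that $k=b+s$ is odd and at least $11$, and we put $r=k-1$. We also fix a prime $p>k^2$ with $p\equiv1\pmod{12}$. Let $C=\ZZ/p$, with generator $c=1$. Let $\zeta=e^{2\pi i/p}$ and $\cO=\ZZ_p[\zeta]$, so that $\cO/(1-\zeta)=\FF_p$.

\subsection{Cyclic powers}

\begin{say}
If a finite abelian group $G$ acts on $T$ and $t\in G$, we write
$$\ch_t:K_G^*(T)\to H^*(T^t,\CC)$$
for the Chern character in which each eigenbundle of $t$ is weighted by its eigenvalue.

Give the representation $\RR^p/\RR$ of $C$ the complex structure with weights $2,4,\dots,p-1$. After a twist by a character, its Thom class $\delta$ satisfies
\begin{equation}\label{thom}
\tr\big(h\,\big|\,\delta|_0\big)=\pm\prod_{j=1}^{(p-1)/2}(\zeta^{hj}-\zeta^{-hj})=\pm\Big(\frac hp\Big)\sqrt p\qquad(0\ne h\in C).
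\end{equation}
The Legendre symbol comes from Gauss's lemma, and the signs do not depend on $h$.
\end{say}

\begin{lemm}\label{power}
Let $T$ be a compact manifold and let $z\in K^d(T)$ have Chern character $\gamma\in H^d(T)$. There is a class $P(z)\in K_C^d(T^p)$, natural in $T$, with
$$\ch P(z)=\pm\gamma^{\times p},\qquad
\ch_hP(z)=\pm\Big(\frac hp\Big)^{d}p^{d/2}\,\gamma\quad(h\neq0).$$
The signs do not depend on $h$.
\end{lemm}

\begin{proof}
For even $d$ take Atiyah's tensor power \cite{At}. Its trace on the diagonal is the Adams operation $\Psi^pz$. For odd $d$ regard $z$ as an even class with compact support on $T\times\RR$. Its tensor power lives on $T^p\times\RR\times(\RR^p/\RR)$, and its trace is $p^{(d+1)/2}\ch z$. Divide by $\delta$, using the Thom isomorphism, and apply \eqref{thom}.
\end{proof}

\subsection{The torus $B$}

\begin{say}\label{B}
Let
$$\cB=A_{\{1,\dots,b\}\times C}\times_Y\cE^s,$$
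with coordinates $x_{ij}$ on the first factor. The group $C$ shifts the index $j$ and acts trivially on $\cE^s$. The differences $x_{ij}-x_{1j}$ identify the fiber equivariantly with
$$B=(E^p/E)\times(E^p)^{b-1}\times E^s .$$
The fixed points of $E^p/E$ are the arithmetic progressions with difference $a\in E[p]$. Hence $B^C=E[p]\times E^r$. Its normal bundle is trivial, and contains each nontrivial character of $C$ exactly $b$ times.
\end{say}

\begin{lemm}\label{free}
We have $K^1_C(\cB)=H^1(\Gamma,K_C^0(B))$.
\end{lemm}

\begin{proof}
The characters $\ch_t$ are jointly injective modulo torsion. By \ref{modular}, it is therefore enough to show that $K_C^*(B)$ is torsion free.

Davis--L\"uck \cite{DL} prove that the $\ZZ/p$-equivariant $K$-theory of a torus is free abelian if the action is linear and has no nonzero fixed vector in the lattice. This applies to $E^p/E$. The other factors of $B$ are circles with trivial action and copies of $(S^1)^p$. Stably and equivariantly, $(S^1)^p_+$ is a wedge of $S^0$, the sphere of the regular representation, and spheres induced from the trivial group. So multiplying a torus $T$ by one of these factors replaces $K_C^*(T)$ by a sum of shifted copies of $K_C^*(T)$ and $K^*(T)$.
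\end{proof}

\begin{say}
We regard $\alpha\in V$ as a homomorphism $E\to S^1$, and also as the class in $K^1(E)$ pulled back from the circle. Extend $\delta$ by zero from a neighborhood of the origin of the torus $(S^1)^p/S^1$, and put
$$y_0(\alpha)=\alpha^*\delta-\delta|_0\in K_C^0(E^p/E).$$
Its Chern character is the pullback of the class of a point. By \eqref{thom}, its trace at $c$ over the fixed point $a$ is $0$ if $\alpha(a)=0$, and a fixed square root of $p$ otherwise.

For $\alpha_1,\dots,\alpha_k\in V$ set
$$y=y_0(\alpha_1)\times P(\alpha_2)\times\dots\times P(\alpha_b)\times\alpha_{b+1}\times\dots\times\alpha_k\in K_C^0(B).$$
For $x\in K^0_C(B)$, the index of $xy$ is a virtual representation of $C$. By the fixed point formula \cite{AS}, its dimension and its trace at $c$ are
\begin{align*}
F_x(\alpha_1,\dots,\alpha_k)&=\int_B\ch x\cdot\ch y,\\
G_x(\alpha_1,\dots,\alpha_k)&=\pm p^{-b/2}\sum_{\alpha_1(a)\neq0}\ \int_{\{a\}\times E^r}\ch_cx\cdot(\alpha_2\times\dots\times\alpha_k),
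\end{align*}
with a sign independent of $x$ and the $\alpha_i$. Thus $G_x$ takes values in $\ZZ[\zeta]$, and
\begin{equation}\label{cong}
F_x(\alpha_1,\dots,\alpha_k)\equiv G_x(\alpha_1,\dots,\alpha_k)\pmod{1-\zeta}.
\end{equation}

The Chern character of a torus is integral. So $F_x$ is a polynomial with integer coefficients. It is homogeneous of degree $p-1$ in $\alpha_1$, of degree $p$ in each of $\alpha_2,\dots,\alpha_b$, and linear in each remaining variable. The function $G_x$ is multilinear in $\alpha_2,\dots,\alpha_k$, and it depends on $\alpha_1$ only through its kernel on $E[p]$.
\end{say}

\begin{say}\label{FG}
Let $\PP$ be the set of lines in $E[p]$, and put
$$W=\Pol_{pb-1}\otimes\Pol_s,\qquad \cN=\{\text{functions }\PP\to\Pol_r\}.$$
We define $\Gamma$-homomorphisms $\mathsf F:K^0_C(B)\to W$ and $\mathsf G:K_C^0(B)\to\cN\otimes\cO$ by
$$\mathsf F(x)(\alpha,\alpha')=F_x(\underbrace{\alpha,\dots,\alpha}_b,\underbrace{\alpha',\dots,\alpha'}_s),\qquad
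\mathsf G(x)(\ell)(\alpha)=G_x(\alpha_1,\alpha,\dots,\alpha),$$
where $\alpha_1$ has kernel $\ell$ on $E[p]$.

For a $\Gamma$-lattice $L$, the $p$-torsion of $H^1(\Gamma,L)$ is a quotient of $(L/p)^\Gamma$. Note that $\Gamma$ surjects onto $SL_2(\ZZ/p^2)$. The space $(\cN/p)^\Gamma$ consists of the vectors of $\Pol_r/p$ fixed by a Borel subgroup of $SL_2(\FF_p)$. It is zero because $0<r<p-1$. Hence $H^1(\Gamma,\cN\otimes\cO)$ is torsion free.
\end{say}

\begin{prop}\label{compare}
Let $\xi\in K_C^1(\cB)$. If $\mathsf F_*\xi=0$ in $H^1(\Gamma,W)\otimes\QQ$, then $\mathsf G_*\xi$ has zero image in $H^1(\Gamma,\cN/p)$.
\end{prop}

\begin{proof}
Over $\FF_p$, the map
$$\mu:\Pol_{p-1}\otimes\Pol_{b-1}\to\Pol_{pb-1},\qquad R\otimes R'\mapsto R\cdot(R')^p,$$
is equivariant. It is bijective on monomials, hence an isomorphism. So
\begin{equation}\label{steinberg}
W/p\cong(\Pol_{p-1}\otimes\Pol_{b-1}\otimes\Pol_s)/p .
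\end{equation}
The first factor is irreducible of dimension $p$, and the product of the other two has dimension $b(s+1)<p$. Therefore $(W/p)^\Gamma=0$. It follows that $\mathsf F_*\xi$ has order prime to $p$, so it vanishes in $H^1(\Gamma,W/p)$.

It remains to factor the reduction of $\mathsf G$ through that of $\mathsf F$. A binary form of degree at most $p$ over $\FF_p$ is determined by its values on $\FF_p^2$. By \eqref{cong} and the multilinearity of $G_x$, there is thus a unique form $g_x$ over $\FF_p$, of multidegree $(p-1,1,\dots,1)$, whose values are those of $G_x$. Write $\alpha^{[p]}$ for the result of raising both coordinates of $\alpha$ to the $p$-th power. The forms
$$F_x\bmod p\qquad\text{and}\qquad g_x(\alpha_1,\alpha_2^{[p]},\dots,\alpha_b^{[p]},\alpha_{b+1},\dots,\alpha_k)$$
have the same multidegree and the same values, so they are equal. Consequently $\mathsf G(x)$ modulo $1-\zeta$ is obtained from $\mathsf F(x)$ modulo $p$ as follows: apply \eqref{steinberg}, multiply the last two factors, and evaluate the first factor at $\alpha_1$. These operations commute with $\Gamma$.
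\end{proof}

\subsection{Pulling back by isogenies}

\begin{say}\label{sharp}
Let $Y_0\to Y$ be the finite cover with fiber $\PP$. Over $Y_0$ we have the isogeny $\phi:\cE\to\cE/\ell$. As $p\equiv1\pmod 3$, its target is classified by a finite \'etale map $\rho:Y_0\to Y$.

Given $\Phi\in H^1(Y,\Pol_r)$, apply to $\rho^*\Phi$ the map of coefficients $R\mapsto R\circ\phi_*$. Here $\phi_*:H^1(E,\ZZ)\to H^1(E/\ell,\ZZ)$ is the Gysin map. We obtain
$$\Phi^\sharp\in H^1(Y_0,\Pol_r)=H^1(\Gamma,\cN).$$
We also define $\Sigma:\cN\to\cN$ by $(\Sigma f)(\ell)=\sum_{\ell'\ne\ell}f(\ell')$.
\end{say}

\begin{lemm}\label{detect}
If $\Sigma\Phi^\sharp$ vanishes in $H^1(\Gamma,\cN/p)$, then $\Phi$ is divisible by $p$.
\end{lemm}

\begin{proof}
Let $\varphi:\Gamma\to\Pol_r/p$ be a cocycle representing the reduction of $\Phi$. On $\Gamma(3p)$ the module $\cN/p$ is trivial. There $\Phi^\sharp$ becomes a family of homomorphisms
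$$\varphi_\ell(\tau)=\varphi(\rho_\ell(\tau))\circ\phi_*,\qquad\ell\in\PP,$$
where $\rho_\ell$ is the monodromy of $\cE/\ell$. The hypothesis says that each $\varphi_\ell$ equals $\sum_{\ell'}\varphi_{\ell'}$. In particular they all coincide.

Let $a$ generate $\ell$. Modulo $p$, the map $\phi_*$ has rank one and kernel $\{\alpha:\alpha(a)=0\}$. Hence the values of $\varphi_\ell$ are multiples of the form $\alpha(a)^r$. These forms are not proportional for different $\ell$. So every $\varphi_\ell$ is zero.

The map $\rho_\ell$ is conjugation by an integral matrix of determinant $p$, and its image contains $\Gamma(3p^2)$. Therefore all forms in $\varphi(\Gamma(3p^2))$ vanish on the line $\operatorname{im}\phi_*$. They make up a submodule of the irreducible module $\Pol_r/p$, so they are zero. Next, the restriction of $\varphi$ to $\Gamma(3p)/\Gamma(3p^2)\cong\FF_p^3$ is an equivariant homomorphism to an irreducible module of dimension $r+1>3$. It is zero as well. Thus $\varphi$ is a cocycle of $SL_2(\FF_p)$.

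Restriction to a Borel subgroup $TU$ is injective on cohomology. The space $H^1(U,\Pol_r/p)$ is a line on which $T$ acts with weight $\pm(r+2)$. Since $0<r+2<p-1$, it has no invariants. So $\varphi$ is a coboundary.
\end{proof}

\section{The direct image of the virtual structure sheaf}

We now assume the hypotheses of Theorem \ref{key}. Let $s$ be the number of odd classes among $\gamma_{k+1},\dots,\gamma_n$. Since $m\le k$, at least $s$ of the classes $\gamma_2,\dots,\gamma_k$ are even. Permuting these classes changes $\Phi$ at most by a sign. So we may assume that
$$\gamma_{b+1},\dots,\gamma_k\ \text{ are even},\qquad b=k-s\ge1 .$$
After scaling the insertions, we may also assume that $\gamma_i=\ch z_i$ with $z_i\in K^{d_i}(X)$, and we may fix an integral lift of $\Phi$.

We take $p$ as in \S3. We require in addition that it divide neither the order of the torsion of $H_2(X,\ZZ)$ nor the order of any automorphism group of a point of $M$.

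\subsection{The fixed locus}

\begin{say}
Let $\widetilde M$ be defined like $M$, with class $p\beta$ and markings $x_{ij}$, where $1\le i\le n$ and $j\in C$. Let $G=C\times H$, with $H=C^{n-b}$. An element $(h_0,h_{b+1},\dots,h_n)$ shifts the second index of $x_{ij}$ by $h_0$ if $i\le b$, and by $h_i$ otherwise. There is a proper $G$-equivariant morphism
$$e:\widetilde M\to\cB\times X^{np}.$$
Its components are the points $\bar x_{ij}$ for $i\le b$, the sums $\sum_j(\bar x_{ij}-\bar x_{1j})$ for $b<i\le k$, and the evaluations. The group $H$ acts trivially on $\cB$.

For $t\in G$, let $\widetilde M^t$ be the stack of pairs consisting of a point $(\widetilde D,\tilde f)$ of $\widetilde M$ and an automorphism $\theta$ of $\widetilde D$. We require that $\theta$ preserve $\tilde f$ and the level structure, and permute the markings according to $t$.

Let $Y'=\cE[p]\setminus0$. The part of $\cB^C$ where $a\neq0$ is
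$$\cB'=\cE^r\times_YY'.$$
For any $J$, dividing by $\langle a\rangle$ gives a finite \'etale map $\phi:A_J\times_YY'\to A_J$.
\end{say}

\begin{say}\label{W}
On the universal curve $\pi$ over $M$, let $\cL$ be a power of $\omega_\pi(\sum x_i)\otimes f^*\mathcal O_X(3)$ that is very ample and has no $H^1$ on each fiber. Put $\cW=\pi_*\cL$. A nontrivial automorphism of a stable map acts nontrivially on the fiber of $\cW$. So its trace differs from the rank $R$ of $\cW$.

The same formula, with the same power and the derived pushforward, defines $\widetilde\cW\in K^0_G(\widetilde M)$. The operation $(\Psi^px-x^p)/p$ is an integral polynomial in exterior powers. We can therefore set
$$\Theta=(\Psi^p\widetilde\cW-\widetilde\cW^{\,p})/p\in K^0_G(\widetilde M).$$
\end{say}

\begin{lemm}\label{fixed}
Let $t=(c,h)$, and let $Z_t$ be the part of $\widetilde M^t$ over $\cB'$. It is empty unless all $h_i\ne0$. If all $h_i\neq0$, the following hold.
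\begin{enumerate}
\item There is a quasi-finite map $Z_t\to M$. The automorphism $\theta^p$ induces an automorphism $\vartheta$ of the image point, which is trivial only if $\theta^p=1$. Moreover $\tr(\theta|\Theta)=\tr(\vartheta|\cW)$.
\item The open and closed substack $Z\subset Z_t$ where $\theta^p=1$ is the base change of $M\to A_n$ along $\phi$. Its virtual class is the pullback of $[M]\vir$. Each nontrivial eigenspace of $\theta$ on the virtual tangent bundle has rank $\nu$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\theta$ preserves the level structure, it acts on the core by a translation. Over $\cB'$ this translation has order $p$. So $\theta$ has no fixed point on $\widetilde D$, and all $h_i\neq0$.

The rational tails are permuted in orbits of length $p$. Attach one tail from each orbit to the quotient of the core. This gives an $n$-pointed stable map $(D,f)$ whose class $\beta'$ satisfies $p\beta'=p\beta$. Hence $\beta'=\beta$. The automorphism $\theta^p$ fixes the core and induces an automorphism $\vartheta$ of $(D,f)$ of the same order. This order is prime to $p$. Thus $\langle\theta\rangle$ has a unique subgroup of order $p$, which acts freely with quotient $D$. This description works in families, and it gives the quasi-finite map.

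The pushforward of $\mathcal O_{\widetilde D}$ to $D$ is $\bigoplus_{j\in C}N^j$, where the $p$-torsion line bundle $N$ is pulled back from the core. The fiber of $\widetilde\cW$ is therefore $\bigoplus_jR\Gamma(D,\cL\otimes N^j)$. Push forward to the core and decompose into eigenspaces of $\vartheta$. Twisting by $N^j$ does not change their Euler characteristics. Hence
$$\tr(\theta^p|\widetilde\cW)=p\,\tr(\vartheta|\cW).$$
On the other hand $\tr(\theta|\widetilde\cW)=0$, by the Lefschetz formula for an automorphism without fixed points. This proves (1).

Suppose $\theta^p=1$. Then $\widetilde D$ is the pullback of $D$ along the isogeny of cores. The markings $x_{ij}$ are determined by $h$ and the lifts $\bar x_{i0}$ of the points $\bar x_i$. Conversely, any isogeny and lifts define a point of $Z$. This is the stated base change.

The virtual tangent space is $R\mathrm{Hom}([\tilde f^*\Omega_X\to\Omega_{\widetilde D}(\sum x_{ij})],\mathcal O_{\widetilde D})$, and the first argument is pulled back from $D$. Its eigenspaces are thus
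$$R\mathrm{Hom}\big([f^*\Omega_X\to\Omega_D(\textstyle\sum x_i)],N^j\big).$$
For $j=0$ this is the obstruction theory of $M$. Each has rank $\nu$, because $N$ has degree zero on every component.
\end{proof}

\subsection{The class $\xi$ and its trace at $c$}

\begin{say}\label{xi}
The components of $Z_t$ other than $Z$ can have large virtual dimension, so we remove them. The traces on $\cW$ of nontrivial automorphisms form a finite set of algebraic integers, none equal to $R$. Choose $q\in\ZZ[T]$ that vanishes at each of them to order greater than $\dim M$ and has $q(R)\neq0$. This polynomial \emph{does not depend on $p$}. We assume $p\nmid q(R)$, and put
$$\Xi=e_*\big(q(\Theta)\otimes\mathcal O\vir_{\widetilde M}\big)\in K^0_G(\cB\times X^{np}).$$
Passing to topological $K$-theory and integrating over $X^{np}$, we get
$$\Xi'={\rm pr}_{\cB\,!}\big(\Xi\cdot(P(z_1)\times\dots\times P(z_n))\big)\in K^1_G(\cB)=K^1_C(\cB)\otimes R(H).$$
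The degree is odd because $\sum d_i\equiv k\pmod2$. We define $\xi\in K_C^1(\cB)$ to be the coefficient in $\Xi'$ of the character
$$\chi(h)=\prod_{i>b,\ d_i\text{ odd}}\zeta^{h_i}.$$
For $h_0\in C$ we then have
\begin{equation}\label{average}
\ch_{h_0}\xi=p^{-(n-b)}\sum_{h\in H}\chi(h)^{-1}\ch_{(h_0,h)}\Xi'.
\end{equation}
\end{say}

\begin{say}
We use the following Riemann--Roch formula. For a class $N$ on a fixed locus of $t$, put $\td_tN=\td(N^{\rm fix})/\ch_t\lambda_{-1}(N^{\rm mov})^\vee$. Let $S=\cB\times X^{np}$. For $y\in K^0_G(\widetilde M)$,
\begin{equation}\label{RR}
\ch_t\big(e_*(y\otimes\mathcal O\vir)\big)\td_t(T_S)\cap[S^t]
=e_*\big(\ch_t(y)\,\td_t(T\vir)\cap[\widetilde M^t]\vir\big).
\end{equation}
It combines two theorems on separated quotient Deligne--Mumford stacks. The Riemann--Roch map to the Chow group of the inertia stack commutes with proper pushforward \cite{To,KS}. It sends $\mathcal O\vir$ to $\td_t(T\vir)$ times the virtual class of the inertia stack \cite[Corollary 1.4]{RS}; see also \cite{Ton}. The required global embeddings and resolutions exist for stable maps \cite[Appendix A]{GP1}.
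\end{say}

\begin{prop}\label{trace}
In $H^1(\Gamma,\cN\otimes\cO)$ we have
$$\mathsf G_*\xi=\pm\,q(R)\,(p-1)^{n-k+1}\,\Sigma\Phi^\sharp .$$
\end{prop}

\begin{proof}
The group is torsion free by \ref{FG}, so we may compute rationally. Let $t=(c,h)$. By the fixed point formula for ${\rm pr}_{\cB\,!}$ and by \eqref{RR}, the restriction of $\ch_t\Xi'\cdot\td_t(T_\cB)$ to $\cB'$ is the pushforward of
\begin{equation}\label{integrand}
\ch_tq(\Theta)\cdot\td_t(T\vir)\cdot\prod_i{\rm ev}_i^*\ch_tP(z_i)\cap[Z_t]\vir .
\end{equation}
The $K$-class of $T_\cB$ comes from $Y$, and $H^2(Y)=0$. Since $\prod_{j\ne0}(1-\zeta^j)=p$, we get $\td_t(T_\cB)=p^{-b}$.

By Lemma \ref{fixed}(1) and the choice of $q$, outside $Z$ the class $\ch_tq(\Theta)$ has codimension greater than $\dim M\geq\dim Z_t$. So it vanishes there. On $Z$ its constant term is $q(R)$. The constant term of $\td_t(T\vir)$ is $p^{-\nu}$, by Lemma \ref{fixed}(2). Lemma \ref{power} contributes $p^{\sum d_i/2}=p^{\nu-k/2}$. The part of \eqref{integrand} of real dimension $k$ is therefore
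$$\pm\,q(R)\,p^{-k/2}\prod_{i>b}\Big(\frac{h_i}p\Big)^{d_i}\cdot\prod_i{\rm ev}_i^*\gamma_i\cap[Z]\vir .$$

We push this forward in two steps. By Lemma \ref{fixed}(2), the image of $\prod{\rm ev}_i^*\gamma_i\cap[Z]\vir$ in $A_k\times_YY'$ is $p^{n-k}\phi^*\Omega$, since each forgotten marking has $p$ lifts. Next, on $Z$ we have
$$\sum_j(\bar x_{ij}-\bar x_{1j})=p(\bar x_{i0}-\bar x_{10}).$$
So the remaining map $A_k\times_YY'\to\cB'$ multiplies the last $s$ coordinates by $p$. After applying $\sigma$, pushing forward along it multiplies the class by $p^s$.

Finally we apply \eqref{average}. Among the indices $i>b$, there are $n-k$ with $d_i$ even, and each contributes $p-1$ to the sum over $h$. Each of the other $s$ contributes a Gauss sum $\pm\sqrt p$. The total exponent of $p$ is
$$b-\frac k2+(n-k)+s-(n-b)+\frac s2=\frac b2 .$$
Thus $\sigma$ sends the degree $k$ part of $\ch_c\xi|_{\cB'}$ to
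$$\pm\,q(R)\,(p-1)^{n-k}\,p^{b/2}\,\sigma_*\phi^*\Omega .$$
By the projection formula, $\sigma_*\phi^*\Omega$ is the pullback of $\Phi^\sharp$ to $Y'$. The factor $p^{b/2}$ cancels the one in $G_x$. In the sum over $a\notin\ell$, each line $\ell'\ne\ell$ occurs $p-1$ times. This gives the formula.
\end{proof}

\subsection{The trace at the identity}

\begin{say}\label{galois}
Choose a model of $X$ over a finitely generated field $k_0$, and a prime $l$. The lowest weight part of $H^1(Y,\Sym^NV_\QQ)^\Delta$ is its cuspidal part. Over $\overline\QQ_l$ it is the sum of the Galois representations $\varrho_f$ of the eigenforms $f$ of level one and weight $N+2$ \cite{D1}. The Zariski closure of the image of $\varrho_f$ contains $SL_2$ \cite{Ri}. The two Hodge--Tate weights of $\varrho_f$ differ by $N+1$ \cite{Fa}.
\end{say}

\begin{lemm}\label{finite}
There is an integer $N_0$, depending only on $X$ and $l$, with the following property. Suppose that, on an open subgroup of ${\rm Gal}(\bar k_0/k_0)$, the representation $\varrho_f$ is a subquotient of a Tate twist of $H^*(X^j,\overline\QQ_l)$ for some $j$. Then $f$ has weight at most $N_0$.
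\end{lemm}

\begin{proof}
Let $\mathsf M$ be the identity component of the Zariski closure of the Galois group acting on $H^*(X,\overline\QQ_l)\oplus\overline\QQ_l(1)$. For $f$ as in the statement, the restriction of $\varrho_f$ to a small open subgroup comes from a representation of $\mathsf M$. The induced map $\mathsf M\to PGL_2$ is surjective. Up to conjugacy there are only finitely many such surjections, at most one for each simple factor of $\mathsf M$.

If two eigenforms give conjugate surjections, their adjoint representations agree on an open subgroup of ${\rm Gal}(\overline\QQ/\QQ)$. They then have the same Hodge--Tate weights, so the two forms have the same weight.
\end{proof}

\begin{prop}\label{identity}
If $p>N_0+k$, then $\mathsf F_*\xi=0$ in $H^1(\Gamma,W)\otimes\QQ$.
\end{prop}

\begin{proof}
The class $\mathsf F_*\xi$ is the image of $\ch\xi\in H^1(\Gamma,H^{\rm even}(B))$ under an $SL_2$-equivariant map $H^{\rm even}(B)\to W_\QQ$. The module $W_\QQ$ is a sum of modules $\Sym^NV_\QQ$ with $N\ge pb-1-s>N_0$.

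For $h\in H$, the fixed locus of $(0,h)$ is $\cB\times X^j$ for some $j$. On it, $\ch_{(0,h)}\Xi$ is a linear combination of algebraic classes. These are invariant under $\Delta$, since the level structure plays no role in the construction of $\Xi$. By \eqref{average} and the fixed point formula, $\ch\xi$ is therefore a linear combination of classes $\Lambda_*\eta$. Here $\Lambda$ is a $\Delta$-invariant algebraic class on some $\cB\times X^j$, and $\eta\in H^d(X^j)$ with $d$ odd.

For each summand $\Sym^NV_\QQ$ we obtain a map
$$H^d(X^j)\xrightarrow{\ \Lambda_*\ }H^{\rm odd}(\cB)^\Delta\longrightarrow H^1(Y,\Sym^NV_\QQ)^\Delta .$$
An algebraic correspondence shifts weight and degree by the same amount. So the image lies in the part of lowest weight, which is cuspidal. Up to a Tate twist, the map commutes with an open subgroup of the Galois group. Each $\varrho_f$ stays irreducible on that subgroup. By Lemma \ref{finite} the map is zero.
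\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{key}}

Let $p\equiv1\pmod{12}$ be a sufficiently large prime. By Propositions \ref{identity} and \ref{compare}, the class $\mathsf G_*\xi$ vanishes modulo $1-\zeta$. By Proposition \ref{trace}, it is a unit times $\Sigma\Phi^\sharp$. Lemma \ref{detect} shows that $\Phi$ is divisible by $p$ in the finitely generated group $H^1(\Gamma,\Pol_r)$. This holds for infinitely many $p$, so $\Phi$ is torsion. \qed

\subsection{Proof of Theorem \ref{main1}}

We first show that
\begin{equation}\label{IK}
I_K:=\int_{\Mb_{1,n}}\Omega_{1,n,\beta}(\gamma_1,\dots,\gamma_n)\cdot\omega_K=0
\qquad\text{if }m\le|K|+1 .
\end{equation}
Let $k=|K|$. We may assume that $k\geq11$ and $k=2\nu-\sum d_i$. Then $m$ is odd, so $1\le m\le k$. Choose $i$ with $d_i$ odd. By \eqref{hook} it suffices to treat the subsets $K$ that contain $i$. After relabeling, $i=1$ and $K=(1,\dots,k)$. Theorem \ref{key} now gives \eqref{IK}.

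Next we pair the Gromov--Witten class with a generator $\iota_*(\omega_K\otimes\eta)$ of $H_n[w]$. By the splitting axiom \cite{Be}, the result is a linear combination of integrals $I_K$ on the genus one vertex. In each of them, the insertions on a rational tail are replaced by a single insertion at the node. Genus zero classes have even degree. So that insertion is odd only if the tail carries an odd insertion. Hence the number of odd insertions does not increase, and \eqref{IK} applies.

The class is thus orthogonal to $H_n[w]$. By Lemma \ref{span}, its component in $H_n[w]$ is zero. \qed

\subsection{Proof of Theorem \ref{main2}}

By the splitting axiom, $\iota^*\Omega_{g,n,\beta}(\gamma)$ is a sum of tensor products of Gromov--Witten classes, one for each vertex. By Theorem \ref{main1}, it suffices to show that in a nonzero term at most $m+2g-2$ insertions at $v$ are odd.

Let $v$ have $\lambda$ loops. For each connected component $D$ of the complement of $v$, let $g_D$ be its arithmetic genus and $e_D$ the number of edges joining it to $v$. Then
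$$g-1=\lambda+\sum_D(g_D+e_D-1).$$
We have $e_D\le2(g_D+e_D-1)$ unless $D$ is a rational tail. So the loops, together with the edges to components other than rational tails, give at most $2g-2$ half-edges at $v$. As in the preceding proof, the legs and the rational tails give at most $m$ odd insertions. \qed

\subsection{Proof of Corollary \ref{main3}}

The even cohomology of $\Mb_{1,n}$ is tautological \cite{P}. By Lemma \ref{span} and the splitting axiom, it is therefore enough to show that $I_K=0$ for all insertions. By \eqref{IK} we may assume $m\ge|K|+2$. We may also assume that the odd insertions are taken from a homogeneous basis $\epsilon_1,\epsilon_2$ of $H^{\rm odd}(X)$.

The Gromov--Witten class changes sign when two markings with the same odd insertion are exchanged. Hence $I_K=0$ if two such markings lie outside $K$. In the only remaining case, all insertions in $K$ are odd, and each of $\epsilon_1,\epsilon_2$ occurs exactly once outside $K$.

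Let $i\notin K$ carry $\epsilon_2$, and apply \eqref{hook} to $K\cup\{i\}$. A term that omits a marking with insertion $\epsilon_1$ integrates to zero, by the previous paragraph. A term that omits a marking with insertion $\epsilon_2$ has the same integral, sign included, as the term that omits $i$. So a nonzero multiple of $I_K$ vanishes. \qed

\subsection{Remarks on the remaining cases}\label{limit}

The hypothesis $m\le k$ was used only to balance the powers of $p$ in Proposition \ref{trace}. Each odd insertion outside $K$ brings a Gauss sum, and with it an excess factor $\sqrt p$. We cancelled that factor with an even insertion inside $K$, for which we kept only the sum of the $p$ preimages of the marking.

When $m>k$ there are too few even insertions inside $K$. The same construction then gives a multiple of $p^{(m-k)/2}\,\Sigma\Phi^\sharp$, and the congruence says nothing. What remains of the Levine--Pandharipande conjecture in genus one is exactly the vanishing of $I_K$ for $m\ge|K|+2$.

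\end{document}
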